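\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\I{{\mathcal I}}
\def\N{{\mathcal N}}
\def\FF{{\mathfrak F}}
\def\Def{\operatorname{Def}}

\title{Elliptic curves of maximal rank on prime Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset\PP^{g+1}$ be a smooth prime Fano threefold of degree $2g-2$. Ciliberto, Flamini and Knutsen constructed a $d$--dimensional component of the Hilbert scheme of elliptic curves of degree $d$ in $X$ for $\lfloor\frac{g+3}{2}\rfloor\le d\le g+3$. We remove the upper bound on $d$. Our main result is that, for every genus $g$ and every possible degree $d$, a general $X$ carries a generically smooth component whose general member has maximal rank. The same holds for rational curves, and for curves of any fixed genus and large degree.
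\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^n$ be a smooth projectively normal variety. A curve $C\subset X$ is said to have \emph{maximal rank} if, for every $t\ge1$, the restriction map $H^0(\O_X(t))\to H^0(\O_C(t))$ is injective or surjective.

For $X=\PP^n$ the problem of proving that general curves have maximal rank has a long history, from Hirschowitz \cite{Hi} and Ballico--Ellia \cite{BE} to Larson \cite{La}. For work on the moduli spaces and normal bundles of curves on other Fano varieties, see for instance \cite{LT,BJ,FO,Ra}.

Here we consider smooth prime Fano threefolds $X$ of degree $2g-2$ in $\PP^{g+1}$, so that $g\in\{3,\dots,10,12\}$. Ciliberto, Flamini and Knutsen \cite[Thm.~1.1]{CFK} proved that the Hilbert scheme of smooth elliptic curves of degree $d$ in $X$ has a component of dimension $d$ for $\lfloor\frac{g+3}{2}\rfloor\le d\le g+3$. Their curves are linearly normal or non--degenerate, which is the maximal rank condition for $t=1$. Our main result covers all $d$ and all $t$:

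\begin{thm}\label{thm:main}
Let $X$ be a smooth prime Fano threefold of degree $2g-2$ in $\PP^{g+1}$ and let $d\ge\lfloor\frac{g+3}{2}\rfloor$.
\begin{itemize}
\item[(i)] The Hilbert scheme of smooth elliptic curves of degree $d$ in $X$ has a component of dimension $d$. It can be chosen generically smooth, unless $(g,d)=(4,3)$ and $X$ lies in a singular quadric.
\item[(ii)] If $X$ is general, there is a generically smooth such component whose general member $E$ has maximal rank. Explicitly, for all $t\ge1$,
\[
h^0(\I_{E/X}(t))=\max\Big\{0,\ \frac{g-1}{6}\,t(t+1)(2t+1)+2t+1-dt\Big\}.
\]
\end{itemize}
\end{thm}

The range of $d$ is optimal by \cite[Cor.~3.9]{CFK}. The proof also gives:

\begin{thm}\label{thm:other}
Assume that $p=0$ and $d\ge4$, or that $p\ge2$ and $d\ge200(g-1)p^2$. Then a general $X$ contains a smooth irreducible curve $C$ of genus $p$ and degree $d$ that has maximal rank and satisfies $h^1(\N_{C/X})=0$.
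\end{thm}

The existence of elliptic curves of all degrees on a general $X$ was observed in \cite[Rem.~4.2]{CFK}, and Theorem \ref{thm:main}(i) follows quickly from \cite{CFK} and \cite{BJ}. The substance of the paper lies in the maximal rank statements, for which we know of no earlier result in unbounded degree on these threefolds. In them, ``general'' refers to a dense open set depending on $d$ and $p$, so a very general $X$ works for all degrees at once. We do not know whether they hold on every $X$.

We use the \emph{m\'ethode d'Horace} of Hartshorne and Hirschowitz \cite{Hi,HH1}, including their device of letting two components collide to produce embedded points. A curve is specialized to a rational curve $Y'$ together with a curve $D$ in a hyperplane section $S$. As in \cite{CFK}, the surface $S$ comes from the period map and Mukai's description of $K3$ surfaces of small genus. There are three difficulties.
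\begin{itemize}
\item The points of $Y'\cap S$ have only half as many parameters as general points of $S$. By letting $X$ vary, we specialize them to general points of a curve in $S$.
\item The critical degrees need not be integers. We correct the count by embedded points along a conic.
\item The components must deform well in $X$. We ensure this by passing them through nodes of $S$, an idea going back to Clemens \cite{Cl} (see also \cite{Kn}).
\end{itemize}
The surfaces are constructed in \S\ref{sec:k3}, the specialization is carried out in \S\ref{sec:horace}, and the theorems are proved in \S\ref{sec:proof}. The ground field is $\mathbb C$.

\section{Basics on prime Fano threefolds}

Set $m=g-1$, and let $\FF$ be the Hilbert scheme of smooth prime Fano threefolds of degree $2m$ in $\PP^{g+1}$. It is smooth and irreducible. Define
\[
e_t=2+\frac{m(t+1)(2t+1)}{6},\qquad \nu_t=e_t-e_{t-1}=\frac{m(4t+1)}{6},
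\]
\[
d_t=\lfloor e_t\rfloor,\qquad c_t=t(e_t-d_t).
\]
By Riemann--Roch, $h^0(\O_X(t))=te_t+1=td_t+1+c_t$. Thus $c_t$ is an integer, and either $c_t=0$ or $t/6\le c_t<t$. We have $d_1=g+1$ and $c_1=0$. If $m\in\{2,4\}$, then $c_t\ne0$ exactly when $3\mid t$. If $m=3$, then $c_t\neq0$ exactly when $t$ is even. Hence
\begin{equation}\label{eq:both}
c_{t-1}c_t\neq0\ \Longrightarrow\ m\ge5.
\end{equation}

A smooth curve $C\subset X$ of genus $p$ and degree $d>2p-2$ satisfies $\chi(\N_{C/X})=d$ and
\[
h^0(\I_C(t))-h^1(\I_C(t))=t(e_t-d)+p\qquad(t\ge1).
\]
By Castelnuovo--Mumford regularity, if $h^1(\I_C(t))$ vanishes for some $t\ge2$, then it vanishes for all larger $t$. The same holds, for $t\ge1$, for the disjoint union of a smooth rational curve and a finite scheme.

A smooth rational curve is \emph{free} (resp.\ \emph{very free}) if its normal bundle is globally generated (resp.\ ample). The evaluation map of the family of free curves is smooth. Let $M_d(X)$ be the variety of smooth very free rational curves of degree $d$.

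\begin{thm}[{\cite[\S1.1 and Thms.~1.5, 1.8, 1.9]{BJ}; see also \cite{LT}}]\label{thm:BJ}
For $d\ge4$, the variety $M_d(X)$ is nonempty, irreducible and dense among the smooth free curves of degree $d$, and its members through a general point form an irreducible family. If $X$ is general, the smooth conics in $X$ form an irreducible surface whose general member is free.
\end{thm}

Consequently, for a general conic $R$ in a general $X$, the variety
\[
M_d(R)=\{(C,z): C\in M_d(X),\ z\in C\cap R\}
\]
is irreducible, since it is smooth over $R$ with irreducible general fiber. We also recall that on every $X$ the conics form a two--dimensional family \cite[\S2.3]{KPS}.

The next lemma is standard (cf.\ \cite{HH2} and \cite[\S II.7]{Ko}).

\begin{lemma}\label{lem:smooth}
Let $C_0\subset X$ be a nodal tree consisting of a smooth curve $D$ with $h^1(\N_{D/X})=0$ and of smooth free rational curves. Then $C_0$ deforms to a smooth curve $C$ with $h^1(\N_{C/X})=0$. If $D$ is also free and rational, then $C$ is free, it can be chosen through a given smooth point of $C_0$, and it is very free if some component of $C_0$ is.
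\end{lemma}

\begin{proof}
By freeness, $H^1(T_X|_{C_0})=H^1(T_X|_D)$, and $H^1(T_{C_0})$ surjects onto this space because $h^1(\N_{D/X})=0$. So the equisingular normal sheaf of $C_0$ has no $H^1$. Hence $h^1(\N_{C_0/X})=0$ and the nodes can be smoothed. If all components are free and rational, then $T_X|_{C_0}(-\Sigma)$ has no $H^1$ when $\Sigma$ is one smooth point, or two smooth points on a very free component. This gives the last assertions.
\end{proof}

Finally we recall Mukai's theorem, which we need for surfaces with nodes.

\begin{thm}[{\cite[\S\S3--5]{Mu}, and \cite{SD} for $g\le5$}]\label{thm:mukai}
Let $H$ be a primitive, globally generated line bundle of degree $2m$ on a $K3$ surface, mapping it birationally onto $S\subset\PP^g$. Assume that $H$ is $BN$--general, that is, $h^0(M_1)h^0(M_2)\le g$ whenever $H=M_1+M_2$ with $M_1,M_2\ne0$. Then $S$ is a hyperplane section of a member of $\FF$.
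\end{thm}

See also \cite{GLT,HS} for the quasi--polarized formulation. For $g\le10$ the theorem is usually stated by saying that $S$ is a complete intersection in a homogeneous variety (in a cone over one if $g=6$). A general three--dimensional extension is then smooth by Bertini, because $S$ has only finitely many singular points, all of embedding dimension three.

\section{Curves on $K3$ hyperplane sections}\label{sec:k3}

\subsection{A lattice}
Fix $p\ge0$ and $r\in\{0,1,2\}$, with $r=2$ allowed only if $m\ge5$. Let $\Lambda_0$ be the lattice with basis $H,R_1,\dots,R_r$, where
\[
H^2=2m,\quad H\cdot R_i=2,\quad R_i^2=-2,\quad R_1\cdot R_2=0.
\]
Put $B=\sum R_i$ and $F=H-B$. If $C$ is a class in a lattice containing $\Lambda_0$, its orthogonal projection to $\Lambda_0\otimes\mathbb Q$ is
\begin{equation}\label{eq:bar}
\bar C=\gamma(H+B)-\tfrac12\sum(C\cdot R_i)R_i,\qquad \gamma=\gamma(C)=\frac{C\cdot(H+B)}{2m+2r}.
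\end{equation}
Note that $H+B,R_1,\dots,R_r$ are pairwise orthogonal. We call $C$ \emph{admissible} if $C\cdot F\ge0$ and $0\le C\cdot R_i\le4\gamma(C)$ for all $i$.

Adjoin two classes $D$ and $Y$ by prescribing the integers $k=D\cdot H$, $d'=Y\cdot H$, $D\cdot R_i$, $Y\cdot R_i$, and setting
\[
D^2=2p-2,\qquad Y^2=-2,\qquad D\cdot Y=\lceil\bar D\cdot\bar Y\rceil.
\]
We call these choices a \emph{datum} if:
\begin{itemize}
\item[(D1)] $D$ and $Y$ are admissible, $\bar D^2>\max\{2,2p\}$, $\bar Y^2\ge1$ and $d'\ge3$;
\item[(D2)] $k>2p$, and $A\cdot D\ge2p$ for all $A\in\Lambda_0$ with $A^2\ge0$ and $A\cdot H>0$.
\end{itemize}
By the Hodge index theorem, (D1) implies $k\ge3$, and it implies (D2) if $p=0$. Fix a datum for the rest of this section.

Let $\mu=3$ if $p=0$ and $\mu=1$ otherwise. Adjoin classes $\alpha_1,\dots,\alpha_\mu,\beta_1,\beta_2,\beta_3$ of square $-2$, orthogonal to each other and to $\Lambda_0$, with
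\[
D\cdot\alpha_i=Y\cdot\beta_j=1,\qquad D\cdot\beta_j=Y\cdot\alpha_i=0.
\]
We obtain even lattices
\[
\Lambda_0\ \subset\ \Lambda=\Lambda_0+\ZZ D\ \subset\ \Lambda_1=\Lambda+\ZZ Y\ \subset\ \Lambda^+=\Lambda_1+\textstyle\sum\ZZ\alpha_i+\sum\ZZ\beta_j.
\]
Define
\[
q(C)=\bar C^2-C^2,\qquad \Delta(C)=\frac{(C\cdot H)^2}{2m}-C^2=q(C)+\Delta(\bar C).
\]
By (D1) we have $q(Y)\ge3$ and $q(D)>2$, and $q(D)>4$ if $p=0$.

\begin{lemma}\label{lem:lattice}
Let $C\in\Lambda^+$ have coefficient $u$ at $D$ and $v$ at $Y$. Then $q(C)\ge q(D)$ if $u\ne0$, $q(C)\ge q(Y)$ if $v\ne0$, and $q(C)\ge2$ if $C\notin\Lambda_0$. Moreover $\Delta(C)\ge2$ if $C\notin\ZZ H$, with equality only for $C\equiv\pm\alpha_i,\pm\beta_j\pmod H$.
\end{lemma}

\begin{proof}
Let $\eta=D\cdot Y-\bar D\cdot\bar Y\in[0,1)$, and let $a_i,b_j$ be the coefficients of $C$ at $\alpha_i,\beta_j$. Then
\begin{align*}
q(C)=(u^2+v^2-2\eta uv)&+\Big[(q(D)-1)u^2+\sum2a_i(a_i-u)\Big]\\
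&+\Big[(q(Y)-1)v^2+\sum2b_j(b_j-v)\Big].
\end{align*}
If $u\neq0$, then $2a_i(a_i-u)\ge-\lfloor u^2/2\rfloor\ge-\frac23(u^2-1)$. Since $q(D)-1\ge\frac23\mu$, the first square bracket is then at least $q(D)-1$. Likewise the second is at least $q(Y)-1$ if $v\ne0$. If $u=0$ (resp.\ $v=0$), the corresponding bracket is $2\sum a_i^2$ (resp.\ $2\sum b_j^2$). This proves the assertions on $q$. Those on $\Delta$ follow from them and from
\begin{equation}\label{eq:Delta}
\Delta\Big(aH+\sum n_iR_i\Big)=2\sum n_i^2+\frac2m\Big(\sum n_i\Big)^2.\qedhere
\end{equation}
\end{proof}

\begin{prop}\label{prop:exist}
There are a threefold $X_*\in\FF$ and a hyperplane section $S_*\subset X_*$ with $\mu+3$ nodes whose minimal resolution $\tilde S_*$ has Picard lattice $\Lambda^+$, hyperplane class $H$ and exceptional curves $\alpha_i,\beta_j$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:lattice}, $\Lambda^+$ is hyperbolic. Its rank is at most $11$, so it is the Picard lattice of a $K3$ surface \cite[Cor.~2.9, Rem.~2.11]{Mo}. After reflections we may assume that $H$ is nef and that the $\alpha_i,\beta_j$ are effective. Up to sign they are the only roots orthogonal to $H$. An elliptic curve $E$ with $E\cdot H\le2$ would have $0<\Delta(E)\le1$, so there is none. By \cite{SD}, $|H|$ defines a birational morphism contracting exactly the $\alpha_i,\beta_j$.

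By Theorem \ref{thm:mukai} it remains to check that $H$ is $BN$--general. Suppose that $H=M_1+M_2$ with $M_i\neq0$, $h^0(M_i)=n_i+1$ and $(n_1+1)(n_2+1)\ge m+2$. As $H$ is globally generated, $n_1,n_2\ge1$. The moving part $P$ of $|M_i|$ has degree less than $2m$. Either $P^2=2n_i-2>0$, or $P=n_iE$ with $E^2=0$. From $\Delta(P)\ge2$, resp.\ $\Delta(E)\ge2$, we get $(P\cdot H)^2\ge4mn_i$. Therefore $\sqrt{n_1}+\sqrt{n_2}\le\sqrt m$. It follows that $n_1n_2\ge2\sqrt{n_1n_2}+1$, that is, $n_1n_2\ge6$. Since $m\le11$, the only possibility is $\{n_1,n_2\}=\{2,3\}$ and $m=10$. But $g\ne11$.
\end{proof}

\subsection{Deformations}
Every $X\in\FF$ satisfies $h^1(\N_{X/\PP^{g+1}}(-1))=0$. Indeed, $T_{\PP^{g+1}}|_X(-1)$ has no $H^1$, and $H^2(T_X(-1))\to H^2(T_{\PP^{g+1}}|_X(-1))$ is dual to $H^1(\Omega_{\PP^{g+1}}|_X)\to H^1(\Omega_X)$, which is surjective as $b_2(X)=1$. Hence the germ at $(X_*,S_*)$ of the space of pairs $(X,S)$, with $S$ a hyperplane section of $X$, is smooth over $\Def(S_*,H)$.

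By \cite{BW}, the map $\Def(\tilde S_*,H)\to\Def(S_*,H)$ is the quotient by the reflections in the $\alpha_i,\beta_j$. After this base change we obtain a smooth germ of dimension $\dim\FF+g+1$, submersive over $\Def(\tilde S_*,H)$. Its points $\theta$ parametrize pairs $S_\theta\subset X_\theta$ with a marked resolution $\tilde S_\theta$.

Let $\Lambda'$ be spanned by $\Lambda_0$ and some of the other basis vectors. The locus $T(\Lambda')$ over which the line bundles in $\Lambda'$ extend is smooth of codimension $\operatorname{rk}\Lambda'-1$. At its very general point the Picard lattice is $\Lambda'$.

\begin{lemma}\label{lem:curves}
Let $\theta\in T(\Lambda')$ be a point with Picard lattice $\Lambda'$. On $\tilde S_\theta$:
\begin{itemize}
\item[(i)] the $R_i$ are disjoint smooth conics;
\item[(ii)] $h^0(F)=g+1-3r$, and no $\alpha_i$ is a fixed component of $|F|$;
\item[(iii)] $\bar C$ is nef for every admissible $C$;
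\item[(iv)] $Y$ is a smooth rational curve if $Y\in\Lambda'$, and so is $D$ if $D\in\Lambda'$ and $p=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) An irreducible curve $C\notin\Lambda_0$ has $\bar C^2=C^2+q(C)\ge0$, so $\bar C$ lies in the closed positive cone. As $R_i$ is effective and $R_i^2<0$, it has a component $C\in\Lambda_0$. The degree of $C$ is even and positive. So $R_i-C$ is a sum of exceptional curves and lies in $\Lambda_0$, and it is therefore zero.

(ii) We may assume $r>0$. We have $\chi(F)=g+3-3r-2=g+1-3r\ge1$ and $F\cdot H>0$, so $F$ is effective. We claim that $A\cdot A'\ge2$ whenever $F=A+A'$ with $A,A'$ effective and nonzero. If $A\cdot H=0$, then $A\cdot A'=-A^2\ge2$. So assume that both degrees are positive, and write
\[
A\cdot A'=\frac{(A\cdot H)(A'\cdot H)}{2m}+\frac{\Delta(A-A')-\Delta(F)}4.
\]
If $A\notin\Lambda_0$, then $\Delta(A-A')\ge q(2A)\ge8$. If $A\in\Lambda_0$, positivity of the degrees forces the coefficient of $A$ at some $R_i$ to differ from $0$ and $-1$, and $\Delta(A-A')\ge18$ by \eqref{eq:Delta}. Since $\Delta(F)=2r+2r^2/m$, we get $A\cdot A'\ge\frac54$ if $r=1$, and $A\cdot A'\ge2-\frac9{2m}>1$ if $r=2$. This proves the claim.

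Hence $h^1(F)=0$, and $F$ is nef or is an irreducible curve. If $\alpha_i$ were a fixed component, then $F=aE+\alpha_i$ with $E\cdot\alpha_i=1$ by \cite{SD}. From $F\cdot\alpha_i=0$ we would get $a=2$, but $F-\alpha_i$ is primitive.

(iii) By \eqref{eq:bar}, $\bar C=\gamma F+\sum(2\gamma-\frac12C\cdot R_i)R_i$. The coefficients are nonnegative, each of $F,R_i$ is nef or irreducible, and $\bar C$ is nonnegative on each of them.

(iv) The effective class $Y$ has a component $C$ with $v\ne0$. Then $\bar C^2\ge q(Y)-2=\bar Y^2>0$, whereas $0\le\bar C\cdot\bar Y\le\bar Y^2$ by (iii). The Hodge index theorem gives $\bar C=\bar Y$. So $A=Y-C$ is a sum of exceptional curves, and $C^2=-2-2A\cdot Y+A^2\geq-2$ forces $A=0$. The proof for $D$ is the same.
\end{proof}

Fix a very general point $o\in T(\Lambda_1)$ close to the nodal point. The surface $S_o$ is smooth.

\begin{lemma}\label{lem:natural}
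On $S_o$ the following hold.
\begin{itemize}
\item[(i)] If $M$ is admissible and $\pm M$ is congruent to $D$, $Y$ or $D+Y$ modulo $\Lambda_0$, then $h^0(M)=\max\{0,\chi(M)\}$ and $h^2(M)=0$.
\item[(ii)] If $p\ge1$, the general member of $|D|$ is a smooth irreducible curve of genus $p$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $h^2(M)=0$ because $M\neq0$ and $M\cdot H\ge0$. Suppose that $M$ is effective. To get $h^1(M)=0$ it suffices to show that $A\cdot A'>0$ whenever $M=A+A'$ with $A,A'$ effective and nonzero. We have
\begin{equation}\label{eq:conn}
A\cdot A'=\bar A\cdot\bar A'+\tfrac12\big(q(A)+q(A')-q(M)\big).
\end{equation}
Some component $C$ of $M$ lies outside $\Lambda_0$, and then $\bar C^2>0$. As $\bar M$ is nef and nonzero, $\bar M^2\ge\bar M\cdot\bar C>0$. Write $\bar A=\lambda\bar M+\xi$ with $\xi\cdot\bar M=0$. Then $0\le\lambda\le1$, and $\bar A\cdot\bar A'=\lambda(1-\lambda)\bar M^2-\xi^2>0$ because $\bar A,\bar A'\ne0$. On $\Lambda_1$ we have
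\[
q=(q(D)-\eta)u^2+(q(Y)-\eta)v^2+\eta(u-v)^2,
\]
and each of $u$, $v$, $u-v$ takes a value in $\{0,\pm1\}$ on $M$. So the last term of \eqref{eq:conn} is nonnegative.

(ii) For $M=D$, \eqref{eq:conn} and Lemma \ref{lem:lattice} give $A\cdot A'\ge2$ unless $A$ or $A'$ lies in $\Lambda_0$. Suppose that $D\cdot C<0$ for a $(-2)$--curve $C$. Then $C\cdot(D-C)=1$, and $C\notin\Lambda_0$ as $\bar D$ is nef. So $A=D-C\in\Lambda_0$, with $A^2=2p-2$ and $A\cdot D=2p-1$, against (D2). Hence $D$ is nef. If it had base points, then by \cite{SD} we would have $p\ge2$ and an elliptic curve $E$ with $D-E$ effective and $E\cdot(D-E)=1$. Then $E$ or $D-E$ would lie in $\Lambda_0$, again against (D2). As $D$ is primitive, (ii) follows.
\end{proof}

Let $T$ be a small neighborhood of $o$ in $T(\Lambda)$. Since $h^1(D)=0$, we can choose a family of smooth curves $D_\theta\subset S_\theta$ of class $D$ over $T$. We often omit the index $\theta$. Let
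\[
\kappa:H^0(\O_D(1))\longrightarrow H^1(\omega_D)=\mathbb C
\]
be the connecting map of $0\to\omega_D=\N_{D/S}\to\N_{D/X}\to\O_D(1)\to0$.

\begin{prop}\label{prop:def}
\begin{itemize}
\item[(i)] The curve $Y\subset X_o$ is free, and very free if $d'\ge4$.
\item[(ii)] If $p=0$, then $D\subset X_\theta$ is free, and very free if $k\ge4$. If moreover $k\ge5$ and $D\cdot R_i=1$, the sheaf of sections of $\N_{D/X}$ that point along $R_i$ at $D\cap R_i$ is ample.
\item[(iii)] For very general $\theta\in T$, the threefold $X_\theta$ is general and the $R_i$ are general conics in it. There is a linear form $h'$ vanishing on $B$ with $\kappa(h')\ne0$. In particular, $h^1(\N_{D/X})=0$.
\end{itemize}
\end{prop}

\begin{proof}
(i)--(ii) The curve $Y$ embeds in $S_*$ and passes through three nodes. The differential of the equation of $S_*$ is a map $\N_{Y/X_*}\to\O_Y(1)$ with simple zeros exactly at these points. Hence there is an exact sequence
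\[
0\to\O_{\PP^1}(1)\to\N_{Y/X_*}\to\O_{\PP^1}(d'-3)\to0.
\]
The same applies to $D$ if $p=0$. As $R_i\subset S_*$, the sheaf in (ii) is an extension of $\O_{\PP^1}(k-4)$ by $\O_{\PP^1}(1)$. We conclude by semicontinuity.

(iii) Let $\mathfrak B$ parametrize threefolds in $\FF$ with $r$ smooth conics. It has dimension $\dim\FF+2r$, and by Theorem \ref{thm:BJ} it has only one component of this dimension. Consider the map $T(\Lambda_0)\to\mathfrak B$ at a very general point of $T(\Lambda+\ZZ\alpha_1)$. There $S$ has one node. By Lemma \ref{lem:curves}(ii), the node is not a base point of $|\I_{B/X}(1)|\simeq\PP^{g+1-3r}$. So the fiber through this point is, locally, a double cover of $|\I_{B/X}(1)|$ branched along the smooth hypersurface of singular sections. The covering involution exchanges $D$ and $D+\alpha_1$.

If this fiber were contained in $T(\Lambda)$, then $\alpha_1$ would be an algebraic class on smooth hyperplane sections. This is impossible, as $\alpha_1^2=-2$ and $\alpha_1\cdot H=0$. So the general fiber of $T(\Lambda)\to\mathfrak B$ has dimension at most $g-3r$. Since $\dim T(\Lambda)=\dim\FF+g-r$, this map has generic rank $\dim\FF+2r$, which proves the first assertion.

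It also follows that the divisor $T(\Lambda)\subset T(\Lambda_0)$ is generically transversal to the fibers over $\mathfrak B$. Thus, if $S=\{h=0\}$, there is $h'\in H^0(\I_{B/X}(1))$ such that $\O_S(D)$ does not extend to $\{h+\epsilon h'=0\}$ to first order. Then neither does $D$, that is, $\kappa(h')\neq0$. Finally, $h^1(\O_D(1))=0$ by (D2).
\end{proof}

\section{The specialization}\label{sec:horace}

\subsection{Attaching a rational curve}
The conics play two different roles, and we rename them $R$ and $R'$ accordingly. Thus $B$ is one of $0$, $R$, $R'$, $R+R'$. We assume:
\begin{itemize}
\item[(D3)] If $r>0$, then $d'\ge4$. If $R$ occurs, then $D\cdot R\ge1$, $Y\cdot R\ge1$ and $k\ge3+r$. If $R'$ occurs, then $p=0$ and $D\cdot R'=1$.
\end{itemize}
If $R$ occurs, put $\Gamma=D+R$, $G=R$ and $c'=D\cdot R-1$. Otherwise put $\Gamma=G=D$ and $c'=0$. Set
\[
n=\Gamma\cdot H,\qquad d=d'+n,\qquad L_s=sH-\Gamma,\qquad \tau(s)=\chi(L_s)-(d'-1).
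\]
As $\Gamma$ has arithmetic genus $p+c'$, Riemann--Roch gives
\begin{equation}\label{eq:tau}
\tau(s)=ms^2+2-sn+p+c'-d'=(s-1)(\nu_s-n)+e_s-d+p+c',
\end{equation}
and therefore
\begin{equation}\label{eq:sum}
s(e_s-d)+p=\big[(s-1)(e_{s-1}-d')-c'\big]+\tau(s).
\end{equation}

A \emph{tail} in $X_\theta$ is a smooth free rational curve $Y'$ of degree $d'$ that meets $S_\theta$ transversally in $\{y\}\cup Z$, where $y$ lies on $G$ and on no other component of $D\cup B$, and $Z\cap(D\cup B)=\emptyset$.

\begin{prop}\label{prop:tail}
Let $Z_0\subset Y\setminus(D\cup B)\subset S_o$ be a set of $d'-1$ points. For all very general $\theta\in T$ sufficiently close to $o$ there is a tail with $Z$ in a prescribed neighborhood of $Z_0$. If $R$ occurs, $(Y',y)$ can be taken general in $M_{d'}(R)$. If $R$ does not occur and $d'\ge4$, then $Y'$ can be taken outside a given proper closed subset $\mathfrak Z\subset M_{d'}(X_\theta)$ that depends only on $X_\theta$, algebraically.
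\end{prop}

\begin{proof}
Let $\mathcal S\subset\mathcal X$ be the total spaces over $T$. Let $\mathcal Y$ be the germ at $Y$ of the relative Hilbert scheme of $\mathcal X/T$. As $Y$ is free, $\mathcal Y$ is smooth over $T$ of relative dimension $d'$. The sequence
\[
0\to\O_{\PP^1}(-2)\to\N_{Y/\mathcal S}\to\O_Y^{\oplus\dim T}\to0
\]
does not split, because $\O_{S_o}(Y)$ does not extend in a direction transversal to $T(\Lambda_1)$. Hence $h^1(\N_{Y/\mathcal S})=0$, and $H^0(\N_{Y/\mathcal X})\to H^0(\O_Y(1))$ is surjective.

Trivialize the family of curves over $\mathcal Y$ together with its hyperplane bundle. Restricting the equation of $\mathcal S$ to the curves gives a map $\mathcal Y\to H^0(\O_{\PP^1}(d'))$, which is a submersion by the above. Let $\tilde{\mathcal Y}$ be the blow--up of its zero fiber. The exceptional divisor lies over $T(\Lambda_1)$, and its fiber over $o$ is the complete linear system $|\O_Y(1)|$. The divisors cut on the curves by $\mathcal S$ extend to a family over $\tilde{\mathcal Y}$.

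Since $Y\cdot G\ge1$, we can pick $y_0\in Y\cap G$. Near the point $y_0+Z_0\in|\O_Y(1)|$ the family of divisors splits into $d'$ sections. The section through $y_0$ defines a map to $\mathcal S$. Let $I$ be the inverse image of the divisor $\bigcup G_\theta$. It is defined by one equation, so its components have dimension at least $\dim T+d'-1$. Its fiber over $o$ consists of divisors on $Y$ through $y_0$ and of free curves in $X_o$ meeting $G$, so it has dimension $d'-1$. Thus $I\to T$ is open at our point. For very general $\theta$ near $o$ we obtain a free curve $Y'\not\subset S_\theta$ with $y\in G$ and $Z$ close to $Z_0$. By freeness we may slide $y$ along $G$, and we get a tail.

If $d'\ge4$, the tail is very free. If $R$ occurs, it remains only to recall that $M_{d'}(R)$ is irreducible.

Assume that $R$ does not occur. Let $\Sigma\subset X=X_\theta$ be the set of points $x$ such that $\mathfrak Z$ contains a component of the family of members of $M_{d'}(X)$ through $x$. Each such component has dimension $d'-2$ and sweeps out a dense subset of $X$. So $\dim\Sigma\ge2$ would imply $\dim\mathfrak Z\ge d'$, and therefore $\dim\Sigma\le1$. As $\theta$ varies with $X$ fixed, $S_\theta$ moves in a family of dimension $g-r\ge g-1$. The hyperplanes containing $D$ form a family of dimension at most $g-2$, so $D_\theta$ moves. Hence for very general $\theta$ we can slide $y$ off $\Sigma$, and then deform $Y'$ through $y$ out of $\mathfrak Z$.
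\end{proof}

Now fix a very general $\theta$ and a tail $Y'$. If $R$ occurs, the scheme $W=D\cap R$ is a divisor of degree $c'+1$ on both curves. Choose $w\in W$ and put $N'=W-w$. If $R$ does not occur, put $N'=\emptyset$. The square bracket in \eqref{eq:sum} is $\chi(\I_{Y'\cup N'}(s-1))$.

Given a curve $C$ meeting a conic at a point $z$, and an effective divisor $N$ on that conic, let $U_s(C,z,N)\subset H^0(\I_C(s))$ be the space of forms whose restriction to the conic vanishes on the divisor $N+z$.

\begin{prop}\label{prop:horace}
There is a smooth irreducible curve $C\subset X$ of genus $p$ and degree $d$, free if $p=0$, such that $h^1(\N_{C/X})=0$ and, for all $s$ in a given finite set,
\begin{align}
h^0(\I_C(s))&\le h^0(\I_{Y'\cup N'}(s-1))+h^0(L_s\otimes\I_Z),\label{eq:horace}\\
h^0(\I_C(s))&\le h^0(\I_{Y'\cup N'}(s)).\label{eq:mono}
\end{align}
If $R'$ occurs and $N$ is an effective divisor on $R'$, there is $(C,z)\in M_d(R')$ with
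\begin{equation}\label{eq:horace2}
\dim U_s(C,z,N)\le h^0(\I_{Y'\cup N'}(s-1))+h^0(L_s\otimes\I_{Z\cup N}).
\end{equation}
\end{prop}

\begin{proof}
Let $S=\{h=0\}$, and assume first that $R$ occurs. We claim that $D$ has a deformation $D_\epsilon$ in $X$ with these properties: it passes through $w$, it meets $R'$ if $R'$ occurs, and
\[
h|_{D_\epsilon}=\epsilon\sigma+O(\epsilon^2),
\]
where $\sigma$, as a section of $\O_D(1)(-w)$, has no zeros on $N'$.

If $p=0$, deformations satisfying the first two conditions are governed by $\N(-w)$, where $\N$ is $\N_{D/X}$ or its subsheaf of sections pointing along $R'$ at $D\cap R'$. By Proposition \ref{prop:def}(ii) and (D3), $\N(-w)$ is globally generated, and a general section will do.

If $p\ge1$, consider
\[
0\to\omega_D(-w)\to\N_{D/X}(-w)\to\O_D(1)(-w)\to0.
\]
Here $H^1(\omega_D(-w))=H^1(\omega_D)$, the connecting map is the restriction of $\kappa$, and $\O_D(1)(-w)$ is nonspecial and globally generated. The form $h'$ of Proposition \ref{prop:def}(iii) vanishes on $W$ and has $\kappa(h')\neq0$. So $h^1(\N_{D/X}(-w))=0$. Moreover, a section of $\O_D(1)(-w)$ without zeros on $N'$ can be moved into $\ker\kappa$ by adding a multiple of $h'$. This proves the claim.

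The limit of $D_\epsilon\cap R$ lies in $W\cap\{\sigma=0\}$, where $\sigma$ is now viewed as a section of $\O_D(1)$. This scheme is the reduced point $w$. So $C_\epsilon=Y'\cup R\cup D_\epsilon$ is a nodal tree for small $\epsilon\ne0$. By Lemma \ref{lem:smooth} and semicontinuity it suffices to prove the inequalities for $C_\epsilon$. Inequality \eqref{eq:mono} holds because $N'\subset R$.

Let $V$ be the limit of $H^0(\I_{C_\epsilon}(s))$ in the Grassmannian. Each $f_0\in V$ is the constant term of a family $f_0+\epsilon f_1+\cdots$ of forms vanishing on $C_\epsilon$, and all the $f_i$ vanish on $Y'\cup R$. Restricting to $S$ and dividing by the equation of $\Gamma$ gives a map $V\to H^0(L_s\otimes\I_Z)$. If $f_0=hf'$ lies in its kernel, then $f'$ vanishes on $Y'$. The coefficient of $\epsilon$ along $D_\epsilon$ gives $\sigma f'+f_1=0$ on $D$. Since $f_1$ vanishes on $W$, the form $f'$ vanishes on $N'$. This proves \eqref{eq:horace}.

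For \eqref{eq:horace2}, let $z_\epsilon=D_\epsilon\cap R'$ and let $V$ be the limit of $U_s(C_\epsilon,z_\epsilon,N)$. Then $f_0|_{R'}$ vanishes on $N+z_0$, while $\Gamma$ cuts exactly $z_0$ on $R'$. So the map above takes values in $H^0(L_s\otimes\I_{Z\cup N})$.

If $R$ does not occur, apply the same argument to the constant family $Y'\cup D$.
\end{proof}

\subsection{The trace}
It remains to bound the last terms of \eqref{eq:horace} and \eqref{eq:horace2}. By Proposition \ref{prop:tail} and semicontinuity we may do this on $S_o$, for a general set $Z_0\subset Y$ of $d'-1$ points. The bound we want is
\begin{equation}\label{eq:trace}
h^0(L_s\otimes\I_{Z_0})\le\max\{0,\tau(s)\}.
\end{equation}
It holds if $h^0(L_s)=0$. It also holds if $h^0(L_s)=\chi(L_s)$ and the restriction map $H^0(L_s)\to H^0(L_s|_Y)$ is injective or has rank at least $d'-1$.

\begin{lemma}\label{lem:trace0}
Let $r=0$ and $\ell=2ms-n$. Then \eqref{eq:trace} holds if $\ell\ge2m$, if $\ell\le d'$, or if $\chi(L_s)\le1$.
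\end{lemma}

\begin{proof}
For $r=0$ every effective class is admissible. By Lemma \ref{lem:natural}(i) we may assume that $h^0(L_s)=\chi(L_s)$ and that $L_s-Y$ is effective. Then $\ell>d'$ and $h^1(L_s-Y)=0$. So the restriction map is surjective, of rank $\lfloor\ell d'/2m\rfloor+1$, and $\chi(L_s)\ge2$. The hypothesis now forces $\ell\ge2m$, so the rank exceeds $d'$.
\end{proof}

Conics are needed in only two situations. In both, $t\ge2$ and $d'=d_{t-1}$.
\begin{itemize}
\item[(a)] $c_t>0$, $p=0$ and $d=d_t$. The conic $R'$ occurs, and $R$ occurs if and only if $c_{t-1}>0$.
\item[(b)] $c_{t-1}>0$, $d\in\{d_t,d_t+1\}$, and either $p\le1$ or $t\ge24p$. Only $R$ occurs.
\end{itemize}
We take $D\cdot R=c_{t-1}+1$ and $D\cdot R'=1$, and we let $Y\cdot R_i$ be an integer nearest to $d'/m$. The degree $k$ is determined by $d=d'+n$. Thus $c'=c_{t-1}$, and \eqref{eq:sum} gives $\tau(t)=t(e_t-d)+p$.

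\begin{lemma}\label{lem:trace1}
These choices form a datum satisfying {\rm(D3)}. In case {\rm(b)}, \eqref{eq:trace} holds for $s=t$ and $s=t+1$. In case {\rm(a)}, for every effective divisor $N$ of degree $c_t$ on $R'$, a general $Z_0$ satisfies $h^0(L_t\otimes\I_{Z_0\cup N})=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: the numerical conditions.} By \eqref{eq:both}, $r=2$ occurs only for $m\ge5$.

If $R$ does not occur, then $k=\lfloor\nu_t\rfloor\ge m+1$. If $R$ occurs, then $t\ge3$ and $\nu_t-3<k<\nu_t$, and $x=D\cdot R$ satisfies $2\le x\le t-1$. In this case
\begin{equation}\label{eq:kx}
2k\ge(m+1)x\qquad\text{and}\qquad k\ge3+r.
\end{equation}
Indeed, for $m\ge4$ we have $2\nu_t-6\ge(m+1)(t-1)$. For $m=3$ we have $x=(t+1)/2$ and $k\ge2t-1$. For $m=2$ we have $t=3j+1$, $x=j+1$ and $k\ge4j$.

It follows that $D$ is admissible. By \eqref{eq:bar},
\[
\bar D^2=\frac{(k+D\cdot B)^2}{2m+2r}-\frac12\sum(D\cdot R_i)^2.
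\]
If only $R'$ occurs, this is at least $13/6$. If only $R$ occurs, it exceeds $x^2/2$, by \eqref{eq:kx} and $(m+3)^2>8(m+1)$. If both occur, it exceeds $\frac9{14}x^2-\frac12>x^2/2$.

In case (b), a class $A=a(H+R)-bR$ as in (D2) has $a\ge1$ and $|b|\le a\sqrt{m+1}$. So $A\cdot D\ge k+x-x\sqrt{m+1}>x/2$ by \eqref{eq:kx}. Since $x\ge2$, and $x\ge4p$ when $t\ge24p$, all conditions on $D$ hold.

As $d'\ge m+2$, the class $Y$ is admissible and $Y\cdot R_i\ge1$. Applying \eqref{eq:bar} to $\bar Y-\frac{d'}{2m}H$ gives
\begin{equation}\label{eq:Ybar}
\bar Y^2\ge\frac{d'^2}{2m}-\frac14\ge1.
\end{equation}

\emph{Step 2: the number of sections.} Let $s\ge t$ and $M=sH-D-B$. From $k\le\nu_t$ and $D\cdot B\le r(t-1)$ we get $4\gamma(D)\le2t-1$. Hence
\[
0\le M\cdot R_i\le2s+1\le4s-4\gamma(D)=4\gamma(M).
\]
Moreover,
\[
M\cdot F\ge\frac{m(8t-1)}6-2r(t+2)+D\cdot B.
\]
The right side is nonnegative if $r=2$, where $m\geq5$, $t\ge3$ and $D\cdot B\ge3$. It is nonnegative if $r=1$ and $m\ge3$. For $m=2$ it is nonnegative if $t\ge5$, and if $t=4$, where $D\cdot B=2$. So $M$ is admissible unless $(m,t)=(2,3)$, which belongs to case (a).

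In case (b) we have $M=L_s$, so $h^0(L_s)=\max\{0,\chi(L_s)\}$ by Lemma \ref{lem:natural}(i).

In case (a) we have $\chi(L_t)=d'-1+c_t$ and $L_t\cdot R'=2t-1$. Since $d'\ge2t$, the class $M=L_t-R'$ has $\chi(M)\ge0$, and so $h^1(M)=0$. Therefore
\[
h^0(L_t\otimes\I_N)=d'-1.
\]
This equality also holds for $(m,t)=(2,3)$. There $N$ is one point and $D$ is a smooth rational quartic in $\PP^3$, whose ideal is $3$--regular.

\emph{Step 3: restriction to $Y$.} Suppose that $L_s-Y$ is effective. It has a component $C$ with $v\neq0$. By Lemma \ref{lem:lattice} and \eqref{eq:Ybar},
\[
(C\cdot H)^2\ge2m\bar C^2\ge2m\bar Y^2>(d'-1)^2.
\]
Comparing degrees gives $2ms\ge d+d'$. But $d+d'>m(4t^2+2t+1)/6$. So restriction to $Y$ is injective if $s=t\ge3$ or $s=t+1\ge5$. Two cases remain.

Let $s=t=2$, in case (a). Then $m$ is odd, $d'=m+2$ and $d=(5m+3)/2$, so $4m\ge d+d'$ forces $m\ge7$. Then $Y\cdot R'=1$, and $L_2-Y$ is admissible, with degree $(3m-3)/2$ and intersection $2$ with $R'$. Now
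\[
L_2\cdot Y=\Big\lfloor\frac{(5m+7)(m+3)}{4(m+1)}-\frac32\Big\rfloor\ge m+1,
\]
so $\chi(L_2-Y)=m+1-L_2\cdot Y\le0$. By Lemma \ref{lem:natural}(i), restriction is again injective.

Let $t=3$ and $s=4$, in case (b). As $\tau(3)\ge-3$, the image of $H^0(L_3)$ on $Y$ has dimension at least $d'-4>0$. The linear forms give a space of dimension at least $4$ on $Y$. On an integral curve, the product of two nonzero spaces of sections of dimensions $a$ and $b$ has dimension at least $a+b-1$. So the image of $H^0(L_4)$ has dimension at least $d'-1$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:other}}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}(i)}
By \cite[Thm.~1.1]{CFK} we may assume $d\ge g+4$, and there is a generically smooth $g$--dimensional component of elliptic curves of degree $g$. Its members move in pencils on a $g$--dimensional family of hyperplane sections \cite[Prop.~3.8 and its proof]{CFK}. So through a general point $x\in X$ there is an elliptic curve $E$ of degree $g$ with $h^1(\N_{E/X})=0$. A general member of $M_{d-g}(X)$ through $x$ is very free, so it misses $E\setminus\{x\}$ and is not tangent to $E$. By Lemma \ref{lem:smooth}, the union deforms to a smooth elliptic curve $C$ of degree $d$ with $h^1(\N_{C/X})=0$. \qed

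\medskip
From now on $X$ is general. For each pair $(p,d)$ in Theorems \ref{thm:main}(ii) and \ref{thm:other} we construct a smooth curve of maximal rank with $h^1(\N_{C/X})=0$, free if $p=0$. When $p=0$, Theorem \ref{thm:BJ} then shows that the general member of $M_d(X)$ has maximal rank.

When $r=0$, conditions (D1)--(D3) hold as soon as $d'\ge3$, $d'^2\ge2m$, $k\ge m+1$ and, if $p\ge2$, $k>2mp$. We use this without further mention.

\subsection{The base cases $p\le1$ and $d\le\max\{2m,g+2\}$}\label{ss:base}
If $p=1$ and $d\le g+2$, the unobstructed elliptic normal curves of \cite[\S4]{CFK} are projectively normal, so they have maximal rank.

Let $p=0$ and $4\le d\le g$. If $d^2\ge2m$, take $r=0$, $k=g$ and $d'=d$. Then $h^1(H-Y)=0$ by Lemma \ref{lem:natural}(i). So $Y$ is a free rational normal curve, and it deforms to the general $X$. If $d^2<2m$, then $d=4$ and $g\ge10$, so $X$ is cut out by quadrics. A smooth rational quartic in $X$ is then linearly normal, since otherwise $X$ would contain the unique quadric surface through it.

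Let $g+1+p\le d\le\max\{2m,g+2\}$. Take $r=0$, $k=d$ and $d'=g+1$, and work at a very general $\theta$. We have $h^0(H-D)=0$, by Lemma \ref{lem:natural}(i) or for degree reasons. Also $h^0(\O_D(1))>g+1$, and $\kappa$ is nonzero on linear forms. So $\ker\kappa$ contains a section that is not a linear form. A deformation $C$ of $D$ in the corresponding direction is non--degenerate. If $d\le2m$, then $h^1(2H-D)=0$ by Lemma \ref{lem:natural}(i), whence $h^1(\I_C(2))=0$. Otherwise $C$ is a quintic in $\PP^4$, and the same vanishing holds by \cite{GLP}. So $C$ has maximal rank.

\subsection{The inductive step}

\begin{prop}\label{prop:A}
Let $t\ge1$, and let $R'$ be a general conic in a general $X$. For every effective divisor $N$ of degree $c_t$ on $R'$, the general $(C,z)\in M_{d_t}(R')$ satisfies $U_t(C,z,N)=0$.
\end{prop}

If $c_t=0$, this just says that $h^0(\I_C(t))=0$ for general $C\in M_{d_t}(X)$.

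\begin{proof}
For $t=1$ this is the case $(p,d)=(0,g+1)$ above. Let $t\ge2$, and put $p=0$, $d=d_t$ and $d'=d_{t-1}$. Use the datum (a) if $c_t>0$, the datum (b) if $c_t=0<c_{t-1}$, and $r=0$ if $c_t=c_{t-1}=0$. By induction and Propositions \ref{prop:def}(iii) and \ref{prop:tail}, the tail can be chosen so that
\begin{equation}\label{eq:res}
h^0(\I_{Y'\cup N'}(t-1))=0.
\end{equation}
Here we use that the inductive hypothesis covers every divisor on $R$, in particular $N'$.

Suppose that $c_t=0$. Then $\tau(t)=0$. The bound \eqref{eq:trace} holds for $s=t$, by Lemma \ref{lem:trace1} in case (b), and by Lemma \ref{lem:trace0} if $r=0$, since then $n=\nu_t\le2m(t-1)$. So \eqref{eq:horace} gives $h^0(\I_C(t))=0$.

Suppose that $c_t>0$. For each divisor $N_0$ of degree $c_t$ on $R'\subset S_o$, Lemma \ref{lem:trace1} provides $Z_0$ such that $h^0(L_t\otimes\I_{Z\cup N})=0$ for all $(\theta,N,Z)$ near $(o,N_0,Z_0)$. The space of divisors $N_0$ is compact, so finitely many $Z_0$ suffice. Hence, for very general $\theta$ near $o$ and every $N$, there is a tail satisfying both this vanishing and \eqref{eq:res}. Then \eqref{eq:horace2} gives $(C,z)\in M_{d_t}(R')$ with $U_t(C,z,N)=0$.

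The existence of such a pair for every $N$ is a constructible condition on $(X,R')$. By Proposition \ref{prop:def}(iii) it holds for general $(X,R')$. We conclude by the irreducibility of $M_{d_t}(R')$.
\end{proof}

\subsection{Conclusion}
We may assume $d>\max\{2m,g+2\}$, so that $d\ge d_1+2$. Define $t$ by $d_t\le d<d_{t+1}$. If $p\ge2$, then $d\ge200mp^2\ge d_{24p}$, so $t\ge24p$. We argue by induction on $d$, treating $p=0$ first.

\medskip\noindent
$\bullet$ {\bf The case $d\in\{d_t,d_t+1\}$.} Here $t\ge2$. Put $d'=d_{t-1}$. Use the datum (b) if $c_{t-1}>0$, and $r=0$ otherwise. In the latter case $n\le\nu_t+1\le2m(t-1)$. So \eqref{eq:trace} holds for $s=t$ and $s=t+1$, by Lemma \ref{lem:trace1} or Lemma \ref{lem:trace0}.

By Proposition \ref{prop:A} we can choose the tail to satisfy \eqref{eq:res}. Since $\chi(\I_{Y'\cup N'}(t-1))=0$, we get $h^1(\I_{Y'\cup N'}(s))=0$ for all $s\ge t-1$. By \eqref{eq:tau},
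\[
\tau(t+1)=\tau(t)+m(2t+1)-n\ge-t+m(2t+1)-\nu_t-2\ge0.
\]
Let $C$ be given by Proposition \ref{prop:horace}. By \eqref{eq:mono}, \eqref{eq:horace} and \eqref{eq:sum},
\[
h^0(\I_C(t-1))=0,\quad h^0(\I_C(t))\le\max\{0,\chi(\I_C(t))\},\quad h^1(\I_C(t+1))=0.
\]
Hence $C$ has maximal rank.

\medskip\noindent
$\bullet$ {\bf The case $d_t+2\le d<d_{t+1}$.} Take $r=0$ and
\[
n=\max\{\lfloor\nu_t\rfloor+1,\ m+1,\ d-d_t\},\qquad d'=d-n.
\]
Then $\nu_t+\frac16\le n\le\nu_{t+1}$ and $d'\le d_t$. Moreover $d'\ge e_{t-1}$ if $t\ge2$, and $d'\ge\max\{m,3\}$ if $t=1$. By induction and Proposition \ref{prop:tail}, the tail can be chosen of maximal rank; for $d'=3$ this is automatic. Thus
\[
h^0(\I_{Y'}(t-1))=0\qquad\text{and}\qquad h^1(\I_{Y'}(t))=0.
\]
By \eqref{eq:tau} we have $\tau(t)<p-1-\frac{t-1}6\le0$ and $\tau(t+1)\ge0$.

Lemma \ref{lem:trace0} applies for $s=t+1$, and for $s=t\ge3$, because $\ell\ge2m$. It applies for $s=t=2$, because either $n\le2m$ and $\ell\ge2m$, or $d'=d_2>2m>\ell$. It applies for $s=t=1$, because $\chi(L_1)=m+1+p-n\le1$. Therefore \eqref{eq:horace} and \eqref{eq:sum} give
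\[
h^0(\I_C(t))=0\qquad\text{and}\qquad h^1(\I_C(t+1))=0,
\]
and $C$ has maximal rank. Theorems \ref{thm:main} and \ref{thm:other} are proved. \qed

\end{document}
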